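\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\nb}{\nabla_{\!\beta}}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sinc}{\operatorname{sinc}}
\begin{document}
\title{\bf A Sharp Index Threshold for the Efficiency of PPLN Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\underline{keywords}: PPLN waveguide, conversion efficiency, index contrast, laminates
\end{center}

\begin{abstract}
We determine when tighter confinement can raise the efficiency of a waveguide photon-pair source without limit. Let $K_p$, $K_s$, $K_i$ be the ratios of the highest to the lowest refractive index in the cross-section at the pump, signal and idler frequencies, and let $\sigma=1/K_p+1/K_s+1/K_i$. If $\sigma>1$, the efficiency at given length, bandwidth and group indices has a finite ceiling that holds for every cross-section. If $\sigma<1$, there is no ceiling: by restructuring one rectangle of a periodically poled lithium niobate (PPLN) waveguide, the non-linear coupling can be multiplied by any factor while the propagation constants and magnetic mode profiles change arbitrarily little. For equal ratios the threshold is $K=3$. At 657 and 1314 nm, lithium niobate and air lie on the bounded side, and adding gallium phosphide crosses the threshold. Both statements are proved for the full vector Maxwell equations. They concern ideal macroscopic dielectrics, and close to the threshold the growth is slow.
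\end{abstract}

\section{Introduction}\label{intro}

Parametric down-conversion (PDC) supplies the entangled photons of many quantum communication experiments, and a basic figure of merit of such a source is the probability that one pump photon yields a pair. Tanzilli {\it et al.} \cite{Tanzilli} brought this conversion efficiency to about $2\times10^{-6}$ by confining the three fields in a PPLN waveguide, and observed energy-time and time-bin entanglement of the pairs. Thin films confine light more tightly, and $4.4\times10^{-5}$ has recently been reported for a length of only 3.5 mm \cite{Harper}.

How far confinement can be pushed has, to our knowledge, remained open. A rule of thumb puts the smallest effective area near $(\lambda/n)^2$ \cite{Jankowski}. Yet slots \cite{Almeida}, bowties \cite{Albrechtsen} and self-similar sequences of slots and bridges \cite{Choi} concentrate the peak field far below this scale, and topology optimization has greatly increased non-linear overlaps \cite{Lin}. The shape-independent limits of Mohajan {\it et al.} \cite{Mohajan} are computed numerically for a given material and design region. Here we show that one number decides the question for all waveguide cross-sections. Below an index ratio of three the rule of thumb is a true limit, up to a constant factor. Above it, every finite efficiency can be exceeded without a cavity or slow light.

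Our tools come from the theory of composite conductors. Milton \cite{Milton} used laminates to conjecture the critical integrability exponent $2K/(K-1)$ of a static field. In two dimensions, integrability below this exponent follows from Astala's theorem \cite{Astala,Leonetti}, and Faraco \cite{Faraco} proved that it is sharp. Our construction is a staircase laminate of this type. Its alternation of slots and bridges was proposed for Kerr cavities by Choi, Heuck and Englund \cite{Choi}. Non-linear coefficients of layered media were derived by Boyd and Sipe \cite{Boyd}, and a divergent non-linear response above a critical contrast was noted for periodic conductors in \cite{Satanin}. What is new here is the three-frequency criterion for guided waves, with a proof in both directions.

Section \ref{sec2} defines the waveguide and its efficiency. Section \ref{sec3} treats the two sides of the threshold, and Section \ref{sec4} completes the proof that the laminate can be realized with finitely many layers. Section \ref{sec5} considers the entanglement of the pairs, and Section \ref{sec6} concludes.

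\section{The PPLN waveguide}\label{sec2}

We use units with $c=\varepsilon_0=\mu_0=1$. The waveguide is lossless and non-magnetic. Its permittivity $\varepsilon(x,y;\omega)$ is a real symmetric tensor that does not depend on $z$ and is otherwise any measurable function of position. At frequency $\omega$, all principal indices lie between $n_-(\omega)$ and $n_+(\omega)$. We put
\begin{equation}
K_j=\frac{n_+(\omega_j)}{n_-(\omega_j)},\qquad
\sigma=\frac1{K_p}+\frac1{K_s}+\frac1{K_i},\qquad \omega_p=\omega_s+\omega_i .
\end{equation}

A guided mode $(E,H)e^{i(\beta z-\omega t)}$, with $\beta>0$, is a square-integrable solution of
\begin{equation}
\nb\times E=i\omega H,\qquad \nb\times H=-i\omega\varepsilon E,\qquad \nb=(\partial_x,\partial_y,i\beta),
\label{maxwell}
\end{equation}
that carries a power $P=\frac12\mathrm{Re}\int(E\times\bar H)_z>0$. Integrals run over the cross-section. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_r$ for the $L^r$ norm, and $W^{\pm1,2}$ for the usual Sobolev spaces. A subscript $t$ denotes the transverse part, and $C$ denotes a constant that may change from line to line. By Fourier transformation, every field $v\in W^{1,2}$ obeys
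\begin{equation}
\|\nb\times v\|^2+\|\nb\cdot v\|^2=\|\nabla v\|^2+\beta^2\|v\|^2 .
\label{id}
\end{equation}
A mode has $\|H\|^2=\int\bar E\cdot\varepsilon E$, so Eqs.\ (\ref{maxwell}) and (\ref{id}) give $\beta\le n_+\omega$. The ratio $N=\|H\|^2/2P$ is the group index if material dispersion is neglected. In a transparent dispersive medium it is at most the group index \cite{Snyder}.

The waveguide is poled with period $\Lambda$ over a length $L$, in a region $\Gamma$ of the cross-section with area $A$. As usual for quasi-phase-matching, we keep only the contribution of this region and the first order of the grating. The three modes are then coupled through
\begin{equation}
\kappa=\frac{1}{\sqrt{P_pP_sP_i}}\int_\Gamma d_{abc}\,E^p_a\,\bar E^s_b\,\bar E^i_c .
\label{kappa}
\end{equation}
The non-linear tensor may vary in $\Gamma$. We denote by $d$ a bound on its norm as a trilinear form.

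For a continuous pump of power $\mathcal P$, coupled-mode theory gives a squared parametric gain coefficient $\omega_s\omega_i|\kappa|^2\mathcal P/\pi^2$. To lowest order, the number of pairs per pump photon is therefore (see e.g.\ \cite{Helt})
\begin{equation}
\eta=\frac{\hbar\omega_pL^2}{2\pi^3}\int d\omega_s\;\omega_s\omega_i\,|\kappa|^2\sinc^2\frac{\Delta L}{2},
\qquad \Delta=\beta_p-\beta_s-\beta_i-\frac{2\pi}{\Lambda},
\label{eta}
\end{equation}
where the integral covers the collected signal band. This perturbative expression is what we call the efficiency. If it is unbounded, every conversion probability within its range of validity can be reached at the given length.

\section{Efficiency of the source}\label{sec3}

\subsection{Index Ratio Below Three}

\begin{theorem}\label{upper}
Let $\sigma>1$ and $0\le\nu<(\sigma-1)/2$. For every waveguide and any three of its guided modes,
\begin{equation}
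|\kappa|^2\le C\,d^2\,\omega_p^2\,(\omega_p^2A)^{2\nu}\,N_pN_sN_i ,
\label{bound}
\end{equation}
where $C$ depends only on $\nu$ and the six indices $n_\pm(\omega_j)$. For $\nu=0$ the area may be infinite.
\end{theorem}

Inserting the case $\nu=0$ into Eq.\ (\ref{eta}) bounds $\eta$ at given length, bandwidth and group indices. The bound covers arbitrarily fine features, graded and anisotropic media, higher-order modes and all transverse poling patterns.

We use one published result. Let $S$ be the Beurling transform, which maps $\bar\partial\Psi$ to $\partial\Psi$ for functions of $x+iy$ with gradient in $L^2$. It is an isometry of $L^2$ and is bounded on $L^r$ for $1<r<\infty$. If $\mu$ is measurable with $|\mu|\le k<1$, and $1+k<r<1+1/k$, then $1-\mu S$ is invertible on $L^r$, and the norm of its inverse is bounded in terms of $k$ and $r$ alone \cite{AIS,PV}.

\begin{lemma}\label{Lr}
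If $2\le r<2K/(K-1)$, every guided mode satisfies $\|E\|_r\le C\omega^{1-2/r}\|H\|$, with $C$ depending only on $r$ and $n_\pm$.
\end{lemma}

\begin{proof}
By scaling we may take $\omega=1$ and $\|H\|=1$. Then $\beta$, $\|E\|$ and the norm of $D=\varepsilon E$ are bounded. Maxwell's equations give
\[
\curl E_t=iH_z,\qquad \dv D_t=-i\beta D_z,\qquad \nabla E_z=i\beta E_t+i\,\hat z\times H_t ,
\]
so these three quantities are bounded in $L^2$. Since $\varepsilon$ is real, we can treat real and imaginary parts separately and assume that $E$ is real.

Write the Helmholtz decompositions
\[
E_t=\nabla u+U,\qquad D_t=n_+n_-\,J\nabla v+V,\qquad J\nabla v=(\partial_yv,-\partial_xv),
\]
with $\dv U=0$ and $\curl V=0$. We have $\|\nabla U\|=\|\curl E_t\|$ and $\|\nabla V\|=\|\dv D_t\|$. Hence $U$, $V$ and $E_z$ are bounded in $W^{1,2}$, and so in $L^r$. The transverse part of $D=\varepsilon E$ now reads
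\[
J\nabla v=\Sigma\,\nabla u+Z,\qquad \|Z\|+\|Z\|_r\le C .
\]
Here $\Sigma$ is the transverse block of $\varepsilon/(n_+n_-)$, whose eigenvalues lie in $[1/K,K]$, and $Z$ collects the terms in $U$, $V$ and $E_z$. It follows that
\[
\nabla u-J\nabla v=(1-\Sigma)(1+\Sigma)^{-1}(\nabla u+J\nabla v-Z)-Z .
\]
The matrix on the right has norm at most $k=(K-1)/(K+1)$. For $\Psi=u+iv$ we have $2|\bar\partial\Psi|=|\nabla u-J\nabla v|$ and $2|\partial\Psi|=|\nabla u+J\nabla v|$. Therefore $|\bar\partial\Psi|\le k|\partial\Psi|+|Z|$. Equivalently, $\psi=\bar\partial\Psi\in L^2$ solves
\[
(1-\mu S)\psi=\tilde Z\qquad\text{for some } |\mu|\le k,\ |\tilde Z|\le|Z| .
\]

Our hypothesis is $r<1+1/k$. Let $\mu_R$ be $\mu$ restricted to the disc of radius $R$, and let $\psi_R$ be the $L^r$ solution with coefficient $\mu_R$. The quoted result gives $\|\psi_R\|_r\le C$. Moreover $\psi_R=\tilde Z+\mu_RS\psi_R$ lies in $L^2$, and
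\[
\|\psi_R-\psi\|\le(1-k)^{-1}\|(\mu-\mu_R)S\psi\|\to0\qquad(R\to\infty).
\]
By Fatou's lemma, $\|\psi\|_r\le C$. This bounds $\partial\Psi=S\psi$, then $\nabla u$, and finally $E$ in $L^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Lemma \ref{Lr} allows any exponents with $\frac12(1-1/K_j)<1/r_j\le\frac12$. The sum $\sum_j1/r_j$ can thus take every value in $\big((3-\sigma)/2,\,3/2\big]$, and this interval contains $1-\nu$. With that choice, H\"older's inequality bounds the integral in Eq.\ (\ref{kappa}) by
\[
d\,A^\nu\prod_j\|E^j\|_{r_j}\le C\,d\,A^\nu\,\omega_p^{1+2\nu}\prod_j\|H^j\| ,
\]
where we used $\omega_j\le\omega_p$. Substituting $\|H^j\|^2=2N_jP_j$ gives Eq.\ (\ref{bound}).
\end{proof}

\subsection{Index Ratio Above Three}\label{above}

We now build a waveguide from lithium niobate and two isotropic materials with the extreme indices $n_+>n_-$. The crystal axis is along $x$, so that the permittivity of the crystal is diagonal and $d_{xxx}=d_{33}$. All material constants are continuous in frequency. The pair $(\omega_s,\omega_i)$ ranges over a compact set $\B$, which is a line segment for a continuous pump.

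We start from any reference waveguide $\W_0$, made of finitely many materials within the index range, that has two properties.
\begin{itemize}
\item Throughout $\B$ it guides a pump, a signal and an idler mode. Each is non-degenerate and isolated in the spectrum, with continuous propagation constant $\beta_0(\omega)$.
\item It contains an open rectangle $\Omega$, with sides along $x$ and $y$, filled with a homogeneous host of diagonal permittivity.
\end{itemize}
We fix a closed rectangle $\Gamma_0\subset\Omega$ and let $\kappa_0$ be the overlap (\ref{kappa}) of the reference modes over $\Gamma_0$, with only the element $d_{xxx}=d_{33}$. The typical example is a thin-film PPLN ridge, with $\Omega$ in its core. An exactly solvable example is given by the TM$_{01}$ modes of a round step-index rod of generic radius, for which $\kappa_0\ne0$ when $\Gamma_0$ is a small rectangle on the $x$ axis away from the center.

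\begin{theorem}\label{lower}
Let $\tau>0$ and $\delta>0$. There is $c_0>0$ such that, for every sufficiently large integer $m$, a waveguide $\W$ exists with the following properties on all of $\B$.
\begin{enumerate}
\item[(i)] Outside $\Omega$ it equals $\W_0$. Inside, it consists of finitely many rectangles of the host, lithium niobate and the two extreme materials. Its poled region lies in the lithium niobate and has area at most $e^{-2m\tau}|\Gamma_0|$.
\item[(ii)] It guides three modes for which, with $\|H\|=\|H_0\|=1$, each of $|\beta-\beta_0|$, $\|H-H_0\|$ and $|P-P_0|$ is at most $\delta$.
\item[(iii)] Their overlap is $\kappa=g\,(\kappa_0+\rho)$, where $|\rho|\le\delta$ and
\begin{equation}
g\ge c_0\exp\!\Big[m\Big(\tau-2\sigma\sinh\frac\tau2\Big)\Big].
\label{gain}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}
(a) Let $\sigma<1$ on the collected band, and suppose that Eq.\ (\ref{eta}) is non-zero for the reference. Then $\eta$ can be made arbitrarily large at the same length and poling period, with propagation constants and ratios $N_j$ arbitrarily close to those of the reference.

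(b) Let $\sigma>1$ at fixed frequencies. The supremum of $|\kappa|^2/(N_pN_sN_i)$ over all waveguides with poled area at most $A$ is $A^{\sigma-1+o(1)}$ as $A\to0$.
\end{corollary}

\begin{proof}
(a) Choose $\tau$ so small that $\tau>2\sigma\sinh(\tau/2)$ on the band. Choose $\delta$ so small that replacing $\kappa_0$ by $\kappa_0+\rho$ and $\beta_0$ by $\beta$ at most halves Eq.\ (\ref{eta}). Then $\eta\ge\frac12(\min g)^2\eta_0$, where $\eta_0$ is the reference value, and $\min g\to\infty$ as $m\to\infty$.

(b) Theorem \ref{upper} is the upper bound. For the lower bound, take a reference with $\kappa_0\neq0$, a small $\delta$, and the least $m$ with $e^{-2m\tau}|\Gamma_0|\le A$. Equation (\ref{gain}) shows that $|\kappa|^2$ is at least a constant times $A^\gamma$, with $\gamma=2\sigma\sinh(\tau/2)/\tau-1$, while the $N_j$ stay bounded. Now let $\tau\to0$.
\end{proof}

In the rest of this section we construct the effective medium behind Theorem \ref{lower}. Section \ref{sec4} turns it into an actual waveguide.

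\paragraph{One lamination.}
Take a non-linear medium 1 with filling fraction $\theta$ and an unpoled medium 2, both with diagonal permittivity, in layers normal to $x$. The components $D_x$, $E_y$ and $E_z$ are common to both layers. This leads to the effective constants \cite{Boyd}
\begin{equation}
\begin{gathered}
\frac1{\varepsilon^*_x}=\frac{\theta}{\varepsilon^{(1)}_x}+\frac{1-\theta}{\varepsilon^{(2)}_x},\qquad
\varepsilon^*_{y,z}=\theta\varepsilon^{(1)}_{y,z}+(1-\theta)\varepsilon^{(2)}_{y,z},\\
d^*_{abc}=\theta\,M^p_aM^s_bM^i_c\,d_{abc},\qquad
(M_x,M_y,M_z)=\big(\varepsilon^*_x/\varepsilon^{(1)}_x,\,1,\,1\big).
\end{gathered}
\label{lam}
\end{equation}
The factor $M_a$ is the ratio of the field in medium 1 to the mean field, and there is no summation in $d^*_{abc}$. For layers normal to $y$, the roles of $x$ and $y$ are exchanged. We take Eq.\ (\ref{lam}) as a definition and justify it in Lemma \ref{lamlemma}. Effective indices always stay in $[n_-,n_+]$.

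\paragraph{The staircase.}
Put $q=e^{-\tau}$ and start with lithium niobate. One stage consists of two laminations, each with $\theta=q$. First, the current medium is layered with the high-index material, normal to $x$. Second, the result is layered with the low-index material, normal to $y$. After $m$ stages the crystal fills a fraction $q^{2m}$. From now on $M_a$ denotes the product of the field factors of all laminations.

Clearly $M_z=1$. Also $M_y\le1$, because only the second lamination changes $E_y$, and it adds the material of lowest index. To find $M_x$, put $X=E_x$, $Y=D_x/(n_+n_-)$ and $t=(1-q)/K$. Passing from inner values to mean values, the first lamination keeps $Y$ and replaces $X$ by $qX+tY$. The second keeps $X$ and replaces $Y$ by $qY+tX$. One stage therefore acts as
\begin{equation}
\begin{pmatrix}X\\Y\end{pmatrix}\longmapsto
\begin{pmatrix}q&t\\qt&q+t^2\end{pmatrix}\begin{pmatrix}X\\Y\end{pmatrix}.
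\end{equation}
Let $a$ be the positive root of $a^2=ta+q$. Then $(1,a)$ is an eigenvector with eigenvalue $a^2$. The polynomial $a^2-ta-q$ is negative at $1/K$ and positive at $1$, so $1/K<a<1$.

In the crystal $Y/X\le K$, and hence $(1,Y/X)\le K^2(1,a)$ componentwise. The matrix has positive entries and preserves this inequality. A unit field in the crystal thus corresponds to a mean field of at most $K^2a^{2m}$, that is,
\begin{equation}
M_x\ge K^{-2}a^{-2m}.
\label{Mx}
\end{equation}
In particular $M_x\to\infty$ uniformly on $\B$. Since $t/(2\sqrt q)=\sinh(\tau/2)/K$, the root is
\begin{equation}
a=\sqrt q\,\exp\Big[\operatorname{arsinh}\frac{\sinh(\tau/2)}{K}\Big],
\qquad\text{so that}\qquad
a^{-2}\ge\exp\Big[\tau-\frac{2}{K}\sinh\frac\tau2\Big].
\label{a}
\end{equation}

\paragraph{Dilution.}
Finally we layer this composite, with a small fraction $\phi$, with the host, normal to $y$. This leaves $M_x$ unchanged and gives $M_y\le K^2$. The resulting permittivity differs from that of the host by $O(\phi)$, uniformly in $m$. The resulting non-linear tensor is $g\tilde d$, where
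\begin{equation}
g=\phi\,q^{2m}M_x^pM_x^sM_x^i ,\qquad \tilde d_{xxx}=d_{33},
\label{g}
\end{equation}
and all other elements of $\tilde d$ tend to zero as $m\to\infty$, uniformly in $\phi$ and on $\B$. Equations (\ref{Mx})--(\ref{g}) give Eq.\ (\ref{gain}), with $c_0=\phi\min_{\B}(K_pK_sK_i)^{-2}$.

\section{The laminated waveguide}\label{sec4}

Convergence of the linear properties of a laminate is classical \cite{Tartar}. We also need convergence of a cubic integral, in a regime where the fields have no uniform $L^3$ bound. We obtain it by introducing one level of layers at a time and poling only away from the edges of the previous level.

For $\beta>0$, let $\Pi$ be the orthogonal projection onto fields with $\nb\cdot F=0$. For each $F\in L^2$, the system
\begin{equation}
\nb\times e=\Pi F,\qquad \nb\times h=\varepsilon e,\qquad \nb\cdot h=0
\label{sys}
\end{equation}
has exactly one solution with $e\in L^2$ and $h\in W^{1,2}$. This follows from the Lax--Milgram theorem for the form
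\[
\int\overline{\nb\times v}\cdot\varepsilon^{-1}\nb\times h+\int\overline{\nb\cdot v}\;\nb\cdot h ,
\]
which is coercive by Eq.\ (\ref{id}). Testing with gradients shows that $\nb\cdot h=0$.

Write $h=TF$ and $e=RF$. The operator $T$ is self-adjoint. Both operators are norm-continuous in $\beta$, and in $\varepsilon$ with respect to the supremum norm, because the form and $\Pi$ are. Guided modes are the eigenvectors $TH=\omega^{-2}H$, with $E=i\omega RH$. Our assumption on $\W_0$ means that this eigenvalue is simple and isolated. We also define
\[
Q(F_p,F_s,F_i)=\int_\Gamma d_{abc}\,(RF_p)_a\,\overline{(RF_s)_b}\;\overline{(RF_i)_c}\,.
\]

Let the frequencies range over $\B$, and each $\beta_j$ over a compact interval of positive numbers with all values of $\beta_0$ in its interior. We define the \emph{distance} between two waveguides as the supremum, over these parameters and the three waves, of
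\begin{equation}
\|T-T'\|_{L^2\to L^2}+\|R-R'\|_{L^2\to W^{-1,2}}+\|Q-Q'\| ,
\end{equation}
where the last term is the norm of a trilinear form on $L^2$.

The first lemma is a version of the known smoothness of laminates \cite{Chipot}.

\begin{lemma}\label{reg}
Suppose that, in an open rectangle, $\varepsilon$ is diagonal and depends only on $x$. On every compact subset of the rectangle, $G=(\varepsilon_xe_x,e_y,e_z)$ is bounded in $W^{1,2}$ by $C\|F\|$, with $C$ independent of the profile $\varepsilon(x)$.
\end{lemma}

\begin{proof}
The first equation in (\ref{sys}) bounds $\nabla e_z$ and $\curl e_t$ in $L^2$. The second implies $\nb\cdot(\varepsilon e)=0$, which bounds $\dv(\varepsilon e)_t$. Let $\chi$ be a smooth cutoff supported in the rectangle, and put $w=\chi e_t$ and $D=\varepsilon w$. Then $\curl w$ and $\dv D$ are bounded in $L^2$.

Since $\varepsilon$ does not depend on $y$, we may smooth $w$ in $y$ and remove the smoothing at the end. Using
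\begin{equation}
\partial_yw_x=\partial_xw_y-\curl w,\qquad \partial_yD_y=\dv D-\partial_xD_x ,
\label{dc}
\end{equation}
we find
\begin{align*}
\int\big(\varepsilon_x|\partial_yw_x|^2+\varepsilon_y|\partial_yw_y|^2\big)
={}&\int\big(\dv D\;\partial_y\bar w_y-\partial_yD_x\,\overline{\curl w}\big)\\
&+\int\big(\partial_yD_x\,\partial_x\bar w_y-\partial_xD_x\,\partial_y\bar w_y\big).
\end{align*}
The last integral is that of a Jacobian and vanishes. The Cauchy--Schwarz inequality then bounds $\partial_yw$, and Eq.\ (\ref{dc}) bounds $\partial_xw_y$ and $\partial_xD_x$.
\end{proof}

\begin{lemma}\label{lamlemma}
Let a waveguide $\W$ have the permittivity $\varepsilon^*$ of Eq.\ (\ref{lam}) on a finite union $\Omega$ of disjoint open rectangles, and the tensor $d^*$ on a compact poled region $\Gamma\subset\Omega$. Fill $\Omega$ instead with actual layers of period $1/n$, and let $\Omega_n$ be the union of the open layers of medium 1. There are compact sets $\Gamma_n\subset\Gamma\cap\Omega_n$, of area at most $\theta|\Gamma|$, such that the layered waveguide with tensor $d$ on $\Gamma_n$ converges to $\W$ in the above distance.
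\end{lemma}

\begin{proof}
We take the layers normal to $x$. The indicator of $\Omega_n$ converges weakly to $\theta$ in $\Omega$. We can therefore choose $\Gamma_n$ as stated, with $|(\Gamma\cap\Omega_n)\setminus\Gamma_n|\to0$. The indicator of $\Gamma_n$ then converges weakly to $\theta$ on $\Gamma$.

By compactness it suffices to treat convergent sequences of parameters and weakly convergent sequences $F_n$, and we may pass to subsequences. Let $(e_n,h_n)$ solve Eq.\ (\ref{sys}) for the layered waveguide, and let $(e_n',h_n')$ solve it for $\W$ with the same data. We may assume that these bounded sequences converge weakly.

By Lemma \ref{reg} and the Rellich theorem, $G_n$ converges strongly in every $L^r$, $r<\infty$, on compact subsets of $\Omega$. There we have
\[
e_{n,x}=G_{n,x}/\varepsilon_{n,x},\qquad (\varepsilon_ne_n)_{y}=\varepsilon_{n,y}G_{n,y},\qquad (\varepsilon_ne_n)_{z}=\varepsilon_{n,z}G_{n,z},
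\]
and the periodic coefficients converge weakly to their means. Hence the weak limit $(e,h)$ solves Eq.\ (\ref{sys}) with $\varepsilon^*$ in $\Omega$. So does the weak limit of $(e'_n,h'_n)$, and by uniqueness the two agree. In particular $u_n=h_n-h_n'$ tends to zero in $L^2$ on bounded sets.

To control the tails, let $\chi$ be smooth, zero near the closure of $\Omega$, and one outside a bounded set. On its support, $\nb\times(\varepsilon^{-1}\nb\times u_n)=0$. Testing with $\chi^2u_n$ gives
\[
\|\chi\,\nb\times u_n\|\le C\,\big\||\nabla\chi|\,u_n\big\|\to0 .
\]
Since $\nb\cdot u_n=0$, Eq.\ (\ref{id}) now gives $\|\chi u_n\|\to0$, and so $\|u_n\|\to0$. The same estimate gives $\|\chi(e_n-e_n')\|\to0$. The remainder $(1-\chi)(e_n-e_n')$ has bounded support and tends weakly to zero, so it tends to zero in $W^{-1,2}$.

It remains to treat $Q$. On $\Gamma_n$ the field $e_n$ equals $(G_{n,x}/\varepsilon^{(1)}_x,G_{n,y},G_{n,z})$. This expression converges in $L^3(\Gamma)$ to $(\varepsilon^*_xe_x/\varepsilon^{(1)}_x,e_y,e_z)$. A product of three such factors converges in $L^1(\Gamma)$, and its integral over $\Gamma_n$ tends to $\theta$ times the integral of the limit over $\Gamma$. This is the overlap of the limiting fields with the tensor $d^*$. The overlap of the primed fields has the same limit, since Lemma \ref{reg} also gives $e_n'\to e$ in $L^3(\Gamma)$.
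\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $\delta'>0$. Let $\W^*$ be the reference with $\Omega$ filled by the diluted composite of Section \ref{above}, and with the tensor $\tilde d$ on $\Gamma_0$. Its permittivity differs from that of $\W_0$ by $O(\phi)$, so $T$ and $R$ differ from $T_0$ and $R_0$ by $O(\phi)$. By Lemma \ref{reg}, the fields $RF$ are bounded in $L^4(\Gamma_0)$, so closeness in $L^2$ implies closeness in $L^3(\Gamma_0)$. We can thus fix $\phi$ such that $\W^*$ is within $\delta'/2$ of $\W_0$ for all large $m$.

For each such $m$ we apply Lemma \ref{lamlemma} $2m+1$ times, from the outermost lamination inwards, with all non-linear tensors divided by $g$. After each application, the layers of medium 1 form a finite union of open rectangles, filled with the next effective medium and containing a compact poled region. The lemma therefore applies again. We choose each period so small that the errors add up to less than $\delta'/2$. The final waveguide $\W$ satisfies (i). With its tensor divided by $g$, it lies within $\delta'$ of $\W_0$.

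Let $\xi_0(\beta,\omega)$ be the simple isolated eigenvalue of $T_0$ that equals $\omega^{-2}$ at $\beta_0(\omega)$. At any simple guided mode, the equality of group and energy velocity \cite{Snyder}, taken at fixed $\varepsilon$, reads
\begin{equation}
\partial_\beta(1/\xi)=4\omega P/\|H\|^2 .
\label{HF}
\end{equation}
Thus $\xi_0-\omega^{-2}$ changes sign at $\beta_0$. For small $\delta'$, the self-adjoint operator $T$ has exactly one eigenvalue $\xi$ near $\xi_0$. It is continuous in $\beta$ and satisfies $|\xi-\xi_0|\le\delta'$. The intermediate value theorem gives a root of $\xi=\omega^{-2}$, that is, a guided mode.

As $\delta'\to0$ we have $\beta\to\beta_0$ and, with a suitable phase, $H\to H_0$ in $L^2$. By compactness this holds uniformly on $\B$. Furthermore $E=i\omega RH\to E_0$ in $W^{-1,2}$, while $H$ stays bounded in $W^{1,2}$. Hence
\[
|P-P_0|\le C\|E-E_0\|_{W^{-1,2}}+C\|H-H_0\|\to0 .
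\]
Since $P>0$ at every root near $\beta_0$, Eq.\ (\ref{HF}) also shows that this root is unique, and so continuous in frequency. This proves (ii).

Finally, $\kappa/g$ equals $-i\omega_p\omega_s\omega_i\,Q(H^p,H^s,H^i)/\sqrt{P_pP_sP_i}$, and $\kappa_0$ is given by the same expression for $\W_0$. The form $Q_0$ is continuous in the $\beta_j$, by the $L^4$ bound used above. Therefore $\kappa/g\to\kappa_0$ uniformly as $\delta'\to0$. Choosing $\delta'$ small enough proves (iii).
\end{proof}

\section{Energy-Time and Time-Bin Entanglement}\label{sec5}

A gain in efficiency is useful for quantum communication only if the pairs remain entangled. With a pump spectrum $\alpha$, and phases referred to the middle of the poled section, the two-photon amplitude is
\begin{equation}
\Phi(\omega_s,\omega_i)\propto\alpha(\omega_s+\omega_i)\,\sqrt{\omega_s\omega_i}\;\kappa\,\sinc\frac{\Delta L}{2}.
\end{equation}
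A narrow line for $\alpha$ gives energy-time entanglement, and the spectrum of a double pulse gives time-bin entanglement. By Theorem \ref{lower}, on $\B$ we have
\begin{equation}
\Phi=g\,\big[\Phi_0+\alpha\,O(\delta)\big],
\end{equation}
where $\Phi_0$ is the amplitude of the reference with overlap $\kappa_0$.

If the dispersion of the crystal and the two extreme materials is neglected within each of the three bands, $g$ is a constant. The normalized pair state then tends to that of the reference as $\delta\to0$, and so do its two-photon interference visibilities. The same pair probability is reached with a pump power smaller by a factor $g^2$.

With dispersion, $g$ acts as a static spectral filter, known from Eq.\ (\ref{g}). It can change the bandwidth of the photons. It acts identically on the pairs created by the two pump pulses, however, and so carries no information about the time bin. In neither case does the construction reduce multi-pair noise at a given pair probability and spectrum.

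\section{Conclusion and Outlook}\label{sec6}

We have shown that the efficiency of a PDC waveguide, at given length, bandwidth and group indices, is bounded over all cross-sections if $\sigma>1$ and unbounded if $\sigma<1$. On the bounded side we also found the sharp exponent $\sigma-1$ with which the best coupling $|\kappa|^2$ depends on the poled area.

At the wavelengths of \cite{Tanzilli}, the indices of lithium niobate are below 2.3. Structures of lithium niobate, silica and air thus have $\sigma>1.3$, and no patterning of them can increase the coupling without limit. The same holds after adding any transparent material of index below three. Gallium phosphide has indices of about 3.28 at 657 nm and 3.07 at 1314 nm \cite{Bond}. Together with air it gives $\sigma\approx0.96$, so a PPLN waveguide containing these two materials has no ceiling.

These are results about lossless macroscopic dielectrics, and they do not amount to a fabrication recipe. For gallium phosphide, Eq.\ (\ref{gain}) guarantees only about 2\% in $\kappa$ per stage, at $\tau=0.6$. For $K=4$ it guarantees about 30\%, at $\tau=1.6$. Every stage requires finer layers, so atomic structure and scattering will limit a real device. We have not evaluated the constant in Theorem \ref{upper}, and the case $\sigma=1$ remains open.

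Both proofs carry over to pair generation by four-wave mixing, with four factors in the overlap. The threshold becomes $\sum_j1/K_j=2$, or $K=2$ for equal ratios, and the exponent per stage in Eq.\ (\ref{gain}) becomes $2\tau-2\sinh(\tau/2)\sum_j1/K_j$. For $K=3.5$ and $\tau=2$ this is a factor of about 3.7 per stage in the lower bound. Silicon waveguides may therefore be the easiest place to observe the growth.

\end{document}
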